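\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Qp}{\mathsf{Q}^+}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\nh}{\nabla^h}
\newcommand{\la}{\langle}
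\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Normal almost contact metric structures of least energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic section; harmonic map; energy minimiser; normal almost
contact metric structure; flag manifold; Sasaki--Einstein manifold}
\subjclass[2020]{Primary: 53C15; Secondary: 53C25, 53C43, 53D15, 58E20}

\begin{abstract}
Benyounes, Levasseur, Loubeau and Vergara-Diaz proved that the canonical
almost contact metric structure of a homogeneous circle bundle over a
generalised flag manifold is a harmonic map when the base is K\"ahler. We
remove this hypothesis, and integrability with it. We then give an explicit
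Ricci pinching condition under which the structure has least energy among all
almost contact structures compatible with the metric, and we find all the
minimisers when the pinching is strict. The criterion does not require
homogeneity and is sharp on the canonical variations of the homogeneous
$3$-Sasakian manifolds other than spheres. We apply it to Aloff--Wallach spaces, and we
also determine the unstable homogeneous Sasaki--Einstein structures.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The purpose of attaching an energy to almost contact structures is to single
out the best ones. A critical point is only a candidate for this role, since
it may be a saddle point.

An almost contact structure $\sigma=(\theta,\xi)$ compatible with a closed
Riemannian manifold $(M^{2n+1},g)$ is a section of a twistor bundle. By the
work of Vergara-Diaz and Wood \cite{VW}, its Dirichlet energy is, up to
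constants,
\begin{equation}\label{energy}
E(\sigma)=\int_M \tfrac14|\bar\nabla\bar J|^2+2|\nabla\xi|^2 ,
\end{equation}
where $\bar J$ and $\bar\nabla$ are the complex structure and the connection
induced on $\xi^\perp$. Critical points of $E$ are \emph{harmonic sections};
those which are also critical among all maps into the twistor bundle are
\emph{harmonic maps}. We call $\sigma$ \emph{stable} if it is critical with
non-negative second variation. We call it a \emph{minimiser} if
$E(\sigma)\le E(\sigma')$ for every almost contact structure $\sigma'$
compatible with $g$. No symmetry, normality or homotopy condition is imposed
on $\sigma'$.

A large family of critical points was found by Benyounes, Levasseur, Loubeau
and Vergara-Diaz. Their main theorem \cite[Theorem~1]{BLLV} concerns the lift
$\sigma$ of an invariant Hermitian structure $J$ on a generalised flag manifold
to a homogeneous circle bundle: $\sigma$ is a harmonic section if $J$ is one,
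and a harmonic map if the base is K\"ahler. Stability and minimality are not
addressed there.

Much less is known about minimisers. Gonz\'alez-D\'avila and Mart\'in Cabrera
\cite{GM2} obtained some examples from a Bochner formula. The other results
closest to ours concern the total bending $\int|\nabla\xi|^2$ of unit vector
fields. Hopf fields minimise it on the round $\bbS^3$ \cite{Bri} and on Berger
$3$-spheres with shortened fibres \cite{GH}, and Perrone and Vergori \cite{PV}
showed that so does the Reeb field of a Sasaki--Einstein manifold whose
identity map is stable. The stability of Hopf and Reeb fields under a change
of length of the fibres is studied in \cite{Bor,GH,Hur1}.

After establishing integral formulas in Section~\ref{sec3}, we prove in
Section~\ref{sec4} a criterion for minimality on circle bundles over arbitrary
closed K\"ahler manifolds, cf.~Theorems~\ref{thm:min} and~\ref{thm:gap}. It
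produces a normal minimiser on every circle bundle over a Fano manifold, see
Corollary~\ref{cor:fano}. Section~\ref{sec5} treats homogeneous bundles. It
characterises harmonicity on torus bundles of any odd rank
(Theorem~\ref{thm:torus}) and leads to the following strengthening of
\cite[Theorem~1]{BLLV}.

\begin{mainthm}\label{thmA}
Let $G$ be a compact connected semisimple Lie group, $B$ an invariant scalar
product on $\g$, and $G/K$ a generalised flag manifold of dimension $2n$. Let
$\wK$ be a closed normal subgroup of $K$ with $K/\wK\cong\bbS^1$, and
$X_0\in\fk$ a unit vector orthogonal to the Lie algebra of $\wK$. Choose any
invariant almost complex structure $J$ on $G/K$ and any invariant metric
$g_\kappa$, equal to $\kappa_\alpha B$ on the root plane $\fm_\alpha$. Equip
the circle bundle $\pi:G/\wK\to G/K$ with:

-- the vector field $\xi$ generated by $X_0$ and the connection
$\eta=B(X_0,\cdot)$;

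-- the metric $g=\pi^*g_\kappa+\eta\otimes\eta$;

-- the structure $\sigma=(\theta,\xi)$, where $\theta$ is the horizontal lift
of $J$.

\noindent{\rm(1)} The structure $\sigma$ is a harmonic map.

Suppose from now on that $(J,g_\kappa)$ is K\"ahler, with invariant ordering
$\Qp$. Let $2\pi/\omega$ be the length of the fibres and set, for
$\alpha\in\Qp$,
\[
b_\alpha=\frac{\alpha(iX_0)}{2\kappa_\alpha},\qquad
r_\alpha=\frac1{\kappa_\alpha}\sum_{\lambda\in\Qp}\la\alpha,\lambda\ra,\qquad
\tau=2\sum_{\lambda\in\Qp}b_\lambda,\qquad
P=2\sum_{\lambda\in\Qp}b_\lambda^2,
\]
where roots are paired by means of $B$. Choose the sign of $X_0$ so that
$\tau\ge0$.

\noindent{\rm(2)} The structure $\sigma$ is a minimiser if
\begin{equation}\label{pinchroots}
P\le r_\alpha-2b_\alpha^2\le\omega(\omega+\tau-2b_\alpha)-P
\quad\text{for all }\alpha\in\Qp .
\end{equation}

\noindent{\rm(3)} If these inequalities are strict, the minimisers are exactly
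the structures obtained from $\sigma$ by changing the sign of $\xi$, or the
sign of $J$ on some of the simple factors of $G$, or both. This remains true
for all invariant metrics close enough to $g_\kappa$, K\"ahler or not.

\noindent{\rm(4)} The structure $\sigma$ is unstable if
$\sum_{\alpha\in\Qp}\kappa_\alpha(2r_\alpha+2b_\alpha^2-P)<0$.

\noindent For every invariant K\"ahler metric $g_\kappa$, the hypothesis of
{\rm(3)} holds for $sg_\kappa$ when $s$ is large and, if $n\ge2$, that of
{\rm(4)} holds when $s$ is small.
\end{mainthm}

By (4), minimality cannot hold without some restriction. In general a range of
metrics between (2) and (4) is left undecided, but the next statement shows
that \eqref{pinchroots} is optimal for an infinite family of spaces.

\begin{mainthm}\label{thmB}
Let $(M^{2n+1},\theta,\xi,g)$ be a closed regular Sasaki--Einstein manifold,
with Reeb orbits of length $2\pi/q$. For $\mu>0$, consider the metric
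$g_\mu=g+(\mu-1)\eta\otimes\eta$ and the structure
$\sigma_\mu=(\theta,\xi/\sqrt\mu)$.

\noindent{\rm(1)} If $q\ge2$, then $\sigma_\mu$ is a minimiser for all
$\mu\le1$.

\noindent{\rm(2)} If $\xi$ is one of the Reeb fields of a homogeneous
$3$-Sasakian manifold other than a sphere, then $\sigma_\mu$ is a minimiser for
$\mu\le1$ and is unstable for $\mu>1$.

\noindent{\rm(3)} If the space of Reeb orbits is a generalised flag manifold,
then $\sigma_1$ is unstable if and only if $M$ is a sphere $\bbS^{2n+1}$ with
$n\ge3$ or a Stiefel manifold $\SO(n+2)/\SO(n)$ with $n\ge5$.
\end{mainthm}

We end with the Aloff--Wallach spaces $\SU(3)/T_{k,\ell}$. Whenever
$k\ell(k+\ell)\ne0$, one can assume, after conjugation, that $k$ and $\ell$ are
positive and coprime. For the appropriate complex structure, the harmonic maps
of \cite[Theorem~2]{BLLV} then turn out to be minimisers, with no rescaling of
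the metric.

\begin{mainthm}\label{thmC}
Let $k,\ell$ be coprime positive integers, $\Gamma=\sqrt{k^2+k\ell+\ell^2}$
and $T_{k,\ell}=\{\diag[z^k,z^\ell,z^{-k-\ell}]:|z|=1\}$. In
Theorem~\ref{thmA} take $G=\SU(3)$, $K$ the diagonal torus, $\wK=T_{k,\ell}$,
$B(U,V)=-\trace(UV)$,
\[
X_0=\frac{-i}{\Gamma\sqrt6}\diag[2\ell+k,-\ell-2k,k-\ell],\qquad
\Qp=\{\varepsilon_1-\varepsilon_3,\ \varepsilon_3-\varepsilon_2,\
\varepsilon_1-\varepsilon_2\},
\]
and the K\"ahler--Einstein metric $\kappa=(1,1,2)$. Then the minimisers on
$\SU(3)/T_{k,\ell}$ are exactly the four structures $(\pm\theta,\pm\xi)$. The
same holds for all $\kappa$ near $(1,1,2)$.
\end{mainthm}

These structures are not Sasakian when $k\ne\ell$, see \cite{BLLV}.

Two of our tools are borrowed. Theorem~\ref{thmA}(1) is an argument of
symmetric criticality in the spirit of Palais \cite{Pal}; for integrable $J$,
the weaker fact that $\sigma$ is a harmonic section can also be deduced from
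\cite{BLLV} and the harmonicity of balanced Hermitian structures, see
\cite{Woo1,GM1}. Fourier series along the fibres and Bochner formulas for the
complex linear and antilinear parts of a derivative were used for the Hessian
at Hopf fields, see \cite{Woo2,GH}. To pass from the Hessian to the global
problem we have to control, in addition, the vertical component of an
arbitrary competitor and its coupling with the horizontal one.

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. Endomorphisms have norm
$|C|^2=\trace(C^tC)$. We write $\la\,,\ra$ for pointwise scalar products, and
$(\,,)$, $\|\ \|$ for the real $L^2$ product and norm.

\section{The energy of almost contact metric structures}\label{sec2}

Let $(M^{2n+1},g)$ be closed and connected. A compatible almost contact
structure is a pair $\sigma=(\theta,\xi)$, made of a skew-symmetric field of
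endomorphisms and a unit vector field, such that
$\theta^2=-\mathrm{Id}+\eta\otimes\xi$, where $\eta=\la\xi,\cdot\ra$. Let $p$
be the orthogonal projection onto $\f=\xi^\perp$. Then $\bar\nabla=p\nabla$ and
$\bar\nabla\bar J=p(\nabla\theta)p$. Differentiating $\theta\xi=0$ gives
\begin{equation}\label{blocks}
|\nabla\theta|^2=|p(\nabla\theta)p|^2+2|\nabla\xi|^2,
\end{equation}
an identity valid for any metric connection.

By \cite[(2-4), (3-1)]{VW}, the integrand of \eqref{energy} is the squared norm
of the vertical part of $d\sigma$. The Dirichlet energy of $\sigma$ is thus
$\frac12E(\sigma)+\frac{2n+1}2\vol(M)$, and $\sigma$ is a harmonic section if
and only if its tension field is horizontal. From \eqref{blocks},
\begin{equation}\label{quadratic}
E(\sigma)=\tfrac14\|\nabla\theta\|^2+\tfrac32\|\nabla\xi\|^2=\|\nabla\sigma\|^2,
\end{equation}
where $\sigma$ is viewed as a section of $\cE=\so(TM)\oplus TM$, with squared
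norm $\frac14|\theta|^2+\frac32|\xi|^2$. We allow both orientations, so the
twistor bundle is a bundle of compact submanifolds
$\mathrm{O}(2n+1)/\mathrm{U}(n)$ of the fibres of $\cE$.

Put $(V\wedge Y)U=\la Y,U\ra V-\la V,U\ra Y$. The skew-symmetric endomorphisms
orthogonal to the stabiliser of $\sigma$ are the
\begin{equation}\label{Z}
Z=V\wedge\xi+\psi,\qquad V\in\f,\quad\psi\in\so(\f),\quad
\psi\bar J=-\bar J\psi .
\end{equation}
Every variation of $\sigma$ is tangent to a variation
$e^{sZ}\sigma=(e^{sZ}\theta e^{-sZ},e^{sZ}\xi)$ with $Z$ of this form.

\section{Integral formulas for the Morimoto submersion}\label{sec3}

In this section and the next, $(N^{2n},J,g_N)$ is a closed connected K\"ahler
manifold and $\pi:M\to N$ is a principal circle bundle. The action is generated
by a vector field $\xi$ of period $2\pi/\omega$, the form $\eta$ is a
connection with $\eta(\xi)=1$, and $g=\pi^*g_N+\eta\otimes\eta$. We assume that
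\emph{$d\eta$ is the pull-back of a harmonic form of type $(1,1)$}. If $\theta$
is the horizontal lift of $J$, the structure $\sigma=(\theta,\xi)$ is normal
\cite{Mor}.

We identify $\f$ with $\pi^*TN$ and tensors on $N$ with their lifts. The
endomorphism $\phi=\nabla\xi$ is skew-symmetric, vanishes on $\xi$, and
satisfies $d\eta(X,Y)=2\la\phi X,Y\ra$. Hence $\phi=J\beta$, with $\beta$
symmetric and commuting with $J$. Set
\[
\tau=\trace\beta,\qquad P=|\phi|^2=\trace\beta^2,\qquad
\cR=\Ric^N-2\beta^2 .
\]
The trace of a harmonic form is a harmonic function, so $\tau$ is constant.
Changing the sign of $\xi$ if necessary, we assume $\tau\ge0$. By O'Neill's
formulas, $P=\Ric(\xi,\xi)$ and $\cR$ is the horizontal block of the Ricci
tensor of $M$.

Let $D$ be the pull-back to $\f$ of the Levi-Civita connection of $N$. For
horizontal $X,V$ one has $D_\xi V=[\xi,V]$ and
\begin{equation}\label{connection}
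\nabla_XV=D_XV-\la\phi X,V\ra\xi,\qquad\nabla_\xi V=D_\xi V+\phi V .
\end{equation}
Thus $\bar\nabla=D+\eta\otimes\phi$ and $\bar\nabla J=0$. For an arbitrary
vector field $W$ on $M$ define
\[
\cQ(W)=\int_M|\nabla W|^2-P|W|^2 .
\]
Since $E(\sigma)=2\int_MP$, any compatible structure
$\sigma'=(\theta',\xi')$, with projection $p'$, satisfies
\begin{equation}\label{excess}
E(\sigma')-E(\sigma)=\tfrac14\|p'(\nabla\theta')p'\|^2+2\cQ(\xi').
\end{equation}

Let $(e_i)$ be a local orthonormal frame of $\f$. As
$\eta([X,Y])=-2\la\phi X,Y\ra$ for horizontal $X,Y$, second derivatives obey
\begin{equation}\label{ricciid}
D^2_{X,Y}-D^2_{Y,X}=R^N(X,Y)-2\la\phi X,Y\ra D_\xi .
\end{equation}
If $C$ is a parallel skew-symmetric endomorphism on $N$, the first Bianchi
identity gives
\begin{equation}\label{bianchi}
\sum_iR^N(e_i,Ce_i)X=-2\sum_iR^N(X,e_i)Ce_i=-2C\Ric^NX .
\end{equation}
Taking $C=J$ we get, for a horizontal field $V$ and a function $x$,
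\begin{equation}\label{traced}
\sum_iD^2_{e_i,Je_i}V=-J\Ric^NV-\tau D_\xi V,\qquad
\sum_iD^2_{e_i,Je_i}x=-\tau\,\xi x .
\end{equation}
Also $\dv V=\sum_i\la D_{e_i}V,e_i\ra$, so horizontal derivatives can be
integrated by parts as on $N$.

Write $D^hV$ for the endomorphism $X\mapsto D_XV$ of $\f$, and
$D^hV=D'V+D''V$, where $D'V$ commutes and $D''V$ anticommutes with $J$. Put
$\Delta^h=-\sum_iD^2_{e_i,e_i}$. We let $i\in\C$ act on $\f$ as $J$, and extend
the horizontal gradient $\nh$ accordingly: for a complex function $u=x+iy$,
\[
\nh u=\nh x+J\nh y,\qquad u\phi=x\phi+yJ\phi .
\]
We say that $u$, resp.~$V$, has \emph{frequency} $\nu$ if $\xi u=i\nu u$,
resp.~$D_\xi V=\nu JV$. Every complex function and every horizontal field is
the sum of a Fourier series with frequencies in $\omega\Z$. Different
frequencies are $L^2$-orthogonal. They are preserved by $\nh$, $D^h$, $\phi$,
$\Ric^N$ and $P$, which are complex linear and invariant under the circle.

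\begin{lem}\label{lem:int}
Let $V$ be a horizontal field, $f$ a real function and $u$ a complex function.

{\rm(a)} $(\nh u,\phi V)=(D'V,u\phi)$.

{\rm(b)} $\cQ(f\xi+V)=\|df\|^2+4(\nh f,\phi V)+\cQ(V)$, and
\[
\cQ(V)=\|D^hV\|^2+\|D_\xi V+\phi V\|^2+\|\phi V\|^2-(PV,V).
\]

{\rm(c)} If $V$ has frequency $\nu$, then
$\|D'V\|^2-\|D''V\|^2=((\Ric^N+\tau\nu)V,V)$.

{\rm(d)} If $u$ has frequency $\nu$, then
$\|\nh u\|^2=((\Delta^h-\tau\nu)u,u)$. In particular
\[
\|\nh\bar u\|^2=\|\nh u\|^2+2\tau\nu\|u\|^2,\qquad
(\Delta^hu,u)\ge\tau|\nu|\,\|u\|^2 .
\]
\end{lem}

\begin{proof}
(a) The curvature form is coclosed, so $\dv(\phi V)=-\la D^hV,\phi\ra$. Hence
$(\nh x,\phi V)=(D^hV,x\phi)$ for real $x$. Applying this to $JV$ gives
$(J\nh y,\phi V)=(D^hV,yJ\phi)$. Finally $u\phi$ commutes with $J$, so it is
orthogonal to $D''V$.

(b) By \eqref{connection},
\[
|\nabla(f\xi+V)|^2=|\nh f+\phi V|^2+|D^hV+f\phi|^2+(\xi f)^2
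+|D_\xi V+\phi V|^2 .
\]
Expand, integrate and use (a).

(c) One has $|D'V|^2-|D''V|^2=\sum_i\la D_{Je_i}V,JD_{e_i}V\ra$. Its integral
is $-\sum_i(D^2_{e_i,Je_i}V,JV)$, and \eqref{traced} applies.

(d) By \eqref{traced}, $\dv(J\nh y)=\tau\,\xi y$. Therefore
\[
\|\nh u\|^2-(\Delta^hu,u)=2(\nh x,J\nh y)
=-\tau\int_M(x\,\xi y-y\,\xi x)=-\tau\nu\|u\|^2 .
\]
The last two assertions follow because $\bar u$ has frequency $-\nu$.
\end{proof}

Denote by $C^-$ the part of $C\in\so(\f)$ which anticommutes with $J$. The
expression $(V\wedge Y)^-=\frac12(V\wedge Y-JV\wedge JY)$ is complex bilinear,
that is $(JV\wedge Y)^-=(V\wedge JY)^-=J(V\wedge Y)^-$. Its squared norm is
$|V|^2|Y|^2-\la V,Y\ra^2-\la JV,Y\ra^2$. Hence the one-form
$\Theta_V(X)=(V\wedge\phi X)^-$ satisfies
\begin{equation}\label{Theta}
|\Theta_V|^2=P|V|^2-2|\phi V|^2 .
\end{equation}

\begin{prop}\label{prop:hess}
For $Z$ as in \eqref{Z}, one has
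$E(e^{sZ}\sigma)=E(\sigma)+s^2\cH(V,\psi)+O(s^3)$, where
\[
\cH(V,\psi)=\|\bar\nabla\psi+\Theta_V\|^2+2\cQ(V).
\]
\end{prop}

\begin{proof}
We use \eqref{excess} with $\sigma'=e^{sZ}\sigma$. As $\xi'=\xi+sV+O(s^2)$,
Lemma~\ref{lem:int}(b) gives $\cQ(\xi')=s^2\cQ(V)+O(s^3)$. Next,
$p(\nabla\theta)p=0$ and $p(\nabla_XZ)p=\bar\nabla_X\psi+V\wedge\phi X$, so
\begin{equation}\label{firstorder}
e^{-sZ}p'(\nabla\theta')p'e^{sZ}=s\,p[\nabla Z,\theta]p+O(s^2)
=2s(\bar\nabla\psi+\Theta_V)J+O(s^2).
\end{equation}
The formula follows.
\end{proof}

\section{Ricci pinching and least energy}\label{sec4}

We keep the setting of Section~\ref{sec3}.

\begin{thm}\label{thm:min}
Assume that, as symmetric endomorphisms of $TN$,
\begin{equation}\label{pinch}
P\le\cR\le\omega(\omega+\tau-2\beta)-P .
\end{equation}
Then $\cQ\ge0$. Consequently $\xi$ has least total bending among unit vector
fields, and $\sigma$ is a minimiser. If both inequalities are strict, there is
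$c>0$ such that $\cQ(f\xi+V)\ge c\|V\|^2$ for all $f$ and all horizontal $V$.
\end{thm}

\begin{proof}
Since $\tau\ge0$, at each point $\beta$ has a non-negative eigenvalue.
Evaluating \eqref{pinch} on a corresponding eigenvector gives
$2P\le\omega(\omega+\tau)$. Every eigenvalue $b$ of $\beta$ has even
multiplicity, so $4b^2\le2P\le(\omega+\tau)^2$. It follows that
\begin{equation}\label{monotone}
\nu(\nu+\tau)\ge P,\qquad
\nu(\nu+\tau\pm2\beta)\ge\omega(\omega+\tau\pm2\beta)\ge0
\qquad\text{for }\nu\ge\omega .
\end{equation}

Expand $f=\sum f_\nu$ and $V=\sum V_\nu$, with $f_{-\nu}=\bar f_\nu$. We have
$\|\xi f\|^2=\sum_{\nu>0}2\nu^2\|f_{-\nu}\|^2$, and we assign the whole of this
term to the negative frequencies. By Lemma~\ref{lem:int}(b),
$\cQ(f\xi+V)=\sum_{\nu\ge0}\cQ_\nu^++\sum_{\nu>0}\cQ_\nu^-$, where
\begin{align*}
\cQ_\nu^+&=\|\nh f_\nu\|^2+4(\nh f_\nu,\phi V_\nu)+\cQ(V_\nu),\\
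\cQ_\nu^-&=2\nu^2\|f_{-\nu}\|^2+\|\nh f_{-\nu}\|^2
+4(\nh f_{-\nu},\phi V_{-\nu})+\cQ(V_{-\nu}).
\end{align*}
Moreover, for $\nu$ of either sign,
\begin{equation}\label{Qnu}
\cQ(V_\nu)=\|D^hV_\nu\|^2+\bigl(((\nu+\beta)^2+\beta^2-P)V_\nu,V_\nu\bigr).
\end{equation}

Let $\nu\ge0$. The first two terms of $\cQ_\nu^+$ add up to at least
$-4\|\beta V_\nu\|^2$, while
$\|D^hV_\nu\|^2\ge((\Ric^N+\tau\nu)V_\nu,V_\nu)$ by Lemma~\ref{lem:int}(c).
Using \eqref{monotone} when $\nu>0$, we obtain
\begin{equation}\label{plus}
\cQ_\nu^+\ge\bigl((\cR-P+\nu(\nu+\tau+2\beta))V_\nu,V_\nu\bigr)
\ge((\cR-P)V_\nu,V_\nu).
\end{equation}

Now let $\nu>0$, and put $u=f_{-\nu}$, $U=V_{-\nu}$. Parts (d) and (c) of
Lemma~\ref{lem:int} give
\[
\|\nh u\|^2\ge2\tau\nu\|u\|^2,\qquad
\|D^hU\|^2=2\|D'U\|^2+((\tau\nu-\Ric^N)U,U).
\]
The term $2\|D'U\|^2$ absorbs the coupling. Indeed $|u\phi|^2=P|u|^2$, so by
part (a)
\[
2\|D'U\|^2+4(\nh u,\phi U)=2\|D'U+u\phi\|^2-2(Pu,u).
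\]
Adding up, and using \eqref{monotone} again,
\begin{align}
\cQ_\nu^-&\ge2\bigl((\nu(\nu+\tau)-P)u,u\bigr)
+\bigl((\nu(\nu+\tau-2\beta)-P-\cR)U,U\bigr)\notag\\
&\ge\bigl((\omega(\omega+\tau-2\beta)-P-\cR)U,U\bigr).\label{minus}
\end{align}
The assertions on $\cQ$ follow from \eqref{plus} and \eqref{minus}, and the
one on $\sigma$ from \eqref{excess}.
\end{proof}

\begin{cor}\label{cor:fano}
If $\Ric^N>0$, then \eqref{pinch} holds strictly for the metric $sg_N$, for all
large $s$. In particular, every principal circle bundle over a Fano manifold
carries a normal almost contact metric structure which is a minimiser.
\end{cor}

\begin{proof}
Replacing $g_N$ by $sg_N$ divides $\beta$, $\tau$ and the endomorphism $\Ric^N$
by $s$, divides $P$ by $s^2$, and leaves $\omega$ unchanged. This proves the
first claim. A Fano manifold has a K\"ahler metric with $\Ric^N>0$, by Yau's
theorem. It has no non-zero holomorphic $2$-form, so the harmonic
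representative of the Euler class is of type $(1,1)$ \cite[Chapter~11]{Bes}.
\end{proof}

We turn to uniqueness. When $\Ric^N>0$, the manifold $N$ is simply connected
\cite[Chapter~11]{Bes}, hence a product $N_1\times\dots\times N_m$ of
irreducible K\"ahler manifolds. Write $J=J_1+\dots+J_m$ accordingly. By the
K\"unneth formula, $\phi$ preserves each $TN_j$, so $\bar\nabla J_j=0$. The
$2^{m+1}$ structures
\[
\sigma_\epsilon=(\epsilon_1J_1+\dots+\epsilon_mJ_m,\ \epsilon_0\xi),\qquad
\epsilon_j=\pm1,
\]
therefore have the same energy as $\sigma$.

\begin{lem}\label{lem:parallel}
If $\Ric^N>P$, every $\bar\nabla$-parallel section of $\so(\f)$ is a constant
linear combination of $J_1,\dots,J_m$.
\end{lem}

\begin{proof}
The parallel sections form a Lie algebra on which the circle acts, with
generator $D_\xi=-[\phi,\cdot\,]$. Let $C_0$ be parallel. Then
$C_1=[\phi,C_0]$ is parallel, and so is the average $C$ of $[C_0,C_1]$ over the
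circle. Being invariant, $C$ is the lift of a parallel tensor on $N$. As
$\la\phi,[C_0,C_1]\ra=|C_1|^2$ is constant, $\la\phi,C\ra=|C_1|^2$.

For horizontal $X,Y$, the curvature of $\bar\nabla$ is
$R^N(X,Y)+2\la\phi X,Y\ra\phi$. It commutes with parallel sections, so it is
orthogonal to their brackets, and hence to $C$. By \eqref{bianchi},
$\la R^N(X,Y),C\ra=-2\la C\Ric^NX,Y\ra$. Thus $C\Ric^N=\la\phi,C\ra\phi$ and
\[
\la C\Ric^N,C\ra=\la\phi,C\ra^2\le P|C|^2 .
\]
This forces $C=0$, then $C_1=0$. So $C_0$ is itself the lift of a parallel
tensor on $N$. By \eqref{bianchi}, $C_0\Ric^N$ is skew-symmetric and $J\Ric^N$
is a sum of curvature operators. Hence $C_0$ commutes with $\Ric^N$ and with
$J\Ric^N$, and therefore with $J$. The parallel symmetric tensor $JC_0$ is then
a constant multiple of the identity on each $TN_j$.
\end{proof}

\begin{thm}\label{thm:gap}
If the inequalities \eqref{pinch} are strict, there is $c>0$ such that every
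compatible almost contact structure $\sigma'$ satisfies
\[
E(\sigma')-E(\sigma)\ge c\,\min_\epsilon\|\sigma'-\sigma_\epsilon\|_{H^1}^2 .
\]
In particular the minimisers are exactly the $\sigma_\epsilon$.
\end{thm}

\begin{proof}
Put $\delta=E(\sigma')-E(\sigma)$ and $\xi'=f\xi+V$. We write $\lesssim$ for an
inequality up to a factor independent of $\sigma'$. By \eqref{excess} and
Theorem~\ref{thm:min},
\[
\|p'(\nabla\theta')p'\|^2+\cQ(\xi')+\|V\|^2\lesssim\delta .
\]
Let $\hat\nabla_X=\nabla_X-\phi X\wedge\xi$. This metric connection makes $\xi$
parallel and restricts to $\bar\nabla$ on $\f$. Lemma~\ref{lem:int}(b) and the
Cauchy--Schwarz inequality give
\[
\|\hat\nabla\xi'\|^2=\|df\|^2+\|\bar\nabla V\|^2
\lesssim\cQ(\xi')+\|V\|^2\lesssim\delta .
\]
Each term of $p'[\phi X\wedge\xi,\theta']p'$ contains $p'\xi$ or $\theta'\xi$,
and both vectors have length $|V|$. Hence
$\|p'(\hat\nabla\theta')p'\|^2\lesssim\delta$, and \eqref{blocks}, applied to
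$\hat\nabla$, yields $\|\hat\nabla\sigma'\|^2\lesssim\delta$.

Apply the Poincar\'e inequality to $f$ and to the section $p\theta'p$ of
$\so(\f)$. The remaining blocks of $\sigma'$ are $V$ and $\theta'\xi$, which
are already estimated. Since $\Ric^N>P$, Lemma~\ref{lem:parallel} provides
constants $c_0,\dots,c_m$ such that
\[
\|\xi'-c_0\xi\|^2+\Bigl\|\theta'-\sum_jc_jJ_j\Bigr\|^2\lesssim\delta .
\]
Now $|\xi'|=1$, and $1-|V|\le|\theta'U|\le1$ for every horizontal unit vector
$U$. Taking $U$ in $TN_j$ and integrating, we find $(|c_j|-1)^2\lesssim\delta$
for $0\le j\le m$. If $\epsilon_jc_j=|c_j|$, then
$\|\sigma'-\sigma_\epsilon\|^2\lesssim\delta$. Since
$\hat\nabla\sigma_\epsilon=0$, the theorem follows.
\end{proof}

\section{Homogeneous principal bundles}\label{sec5}

We first study harmonicity, in a setting wider than that of
Theorem~\ref{thmA}. Let $G$ be a compact connected Lie group and $K$ a closed
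connected subgroup containing a maximal torus $T$. Let $\wK$ be a closed normal
subgroup of $K$ such that $A=K/\wK$ is a torus of odd dimension. An invariant
scalar product gives orthogonal decompositions $\g=\fk\oplus\fm$ and
$\fk=\widetilde\fk\oplus\fa$, with $\fa$ central in $\fk$. As a $T$-module,
$\fm$ is a sum of root planes $\fm_\alpha$, which are non-trivial, irreducible
and pairwise non-isomorphic.

The subspace $\fm$ defines a connection on the principal $A$-bundle
$M=G/\wK\to N=G/K$. We identify the elements of $\fa$ with the vertical fields
they generate. Choose an invariant almost Hermitian structure $(J,g_N)$ on $N$,
any scalar product on $\fa$, and a compatible linear almost contact structure
$(\theta_\fa,\xi)$ on $\fa$. Taking orthogonal direct sums, we obtain a metric
$g$ and a structure $\sigma=(J\oplus\theta_\fa,\xi)$ on $M$.

\begin{thm}\label{thm:torus}
The following assertions are equivalent:

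{\rm(i)} $\sigma$ is a harmonic section;

{\rm(ii)} $\sigma$ is a harmonic map;

{\rm(iii)} $\xi$ is an eigenvector of the Ricci tensor of $g$.

\noindent They always hold when $A$ is a circle.
\end{thm}

\begin{proof}
The group $G\times A$ acts transitively on $M$, by left and right translations,
and preserves $g$ and $\sigma$. The stabiliser of the origin is a copy of $K$,
acting on $\fa\oplus\fm$ by the adjoint representation. Restricting to $T$, we
see that an invariant vector field belongs to $\fa$. Likewise, an invariant
endomorphism preserves $\fa$ and each $\fm_\alpha$; if it is skew-symmetric, it
is a multiple of $J$ on each $\fm_\alpha$.

Each $u\in\fa$ is a Killing field of constant length. Put $\phi_u=\nabla u$ and
$S(u,v)=\la\phi_u,\phi_v\ra$. By Bochner's formula, $S$ is the restriction of
the Ricci tensor to $\fa$. For $u,v\in\fa$ and basic $X$ one has
$\nabla_uv=0$ and $\nabla_uX=\nabla_Xu=\phi_uX$, and $\phi_u$ commutes with
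$J$. Hence $\nabla_u\theta=0$. The horizontal block of $\nabla_X\theta$ is
$\nabla^N_XJ$, and $(\nabla_X\theta)u=\phi_{\theta u}X-J\phi_uX$. Here
$\phi_{\theta u}$ is skew-symmetric and $J\phi_u$ is symmetric. Summing over an
orthonormal basis of $\fa$ therefore gives
$|\nabla\theta|^2=|\nabla^NJ|^2+4\trace S-2S(\xi,\xi)$, and \eqref{quadratic}
becomes
\begin{equation}\label{homenergy}
E(\sigma)=\vol(M)\bigl(\tfrac14|\nabla^NJ|^2+\trace S+S(\xi,\xi)\bigr).
\end{equation}
So (iii) holds if and only if $\sigma$ is critical for the variations
$e^{sZ}\sigma$ with $Z\in\so(\fa)$ constant. In particular (i) implies (iii).

Conversely, the gradient of $E$ at $\sigma$ is an invariant field $Z$ of the
form \eqref{Z}. Its components on the $\fm_\alpha$ are multiples of $J$. These
lie in the stabiliser of $\sigma$, so they vanish and $Z\in\so(\fa)$. Under
(iii), the derivative of $E$ along its own gradient is zero, which gives (i).

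Assume (i). The tension field of $\sigma$ is then the horizontal lift of an
invariant vector field $u$, and $u\in\fa$ is Killing. Precomposing $\sigma$
with the flow of $u$ does not change its Dirichlet energy. Hence the tension
field is $L^2$-orthogonal to $d\sigma(u)$. This says that $\|u\|^2=0$, which is
(ii). That (ii) implies (i) is clear, and (iii) is automatic if $\dim\fa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(1) Both $J$ and $g_\kappa$ are $T$-invariant, so they are compatible, and
Theorem~\ref{thm:torus} applies.

(2) Each $\fm_\alpha$, $\alpha\in\Qp$, has a $B$-orthonormal basis
$X_\alpha$, $Y_\alpha=JX_\alpha$ with
$B(iH,[X_\alpha,Y_\alpha])=\alpha(H)$ for $iH$ in the Lie algebra of $T$. The
curvature $d\eta(U,V)=-B(X_0,[U,V])$ is invariant and of type $(1,1)$. Its
codifferential on $G/K$ is an invariant one-form, hence zero. So we are in the
setting of Section~\ref{sec3}. From $d\eta(X_\alpha,Y_\alpha)=\alpha(iX_0)$ we
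get $\beta=b_\alpha$ on $\fm_\alpha$. By Koszul's formula
\cite[Chapter~8]{Bes}, the Ricci form of an invariant K\"ahler metric takes the
value $\sum_{\lambda\in\Qp}\la\alpha,\lambda\ra>0$ on $(X_\alpha,Y_\alpha)$.
Thus $\Ric^N=r_\alpha$ on $\fm_\alpha$, condition \eqref{pinchroots} is
\eqref{pinch}, and Theorem~\ref{thm:min} applies.

(3) We first identify the structures $\sigma_\epsilon$ of
Theorem~\ref{thm:gap}. The connected group $G$ preserves the de Rham
decomposition. So $\sum\epsilon_jJ_j$ is an invariant K\"ahler structure, equal
to $\epsilon_\alpha J$ on $\fm_\alpha$ for some sign $\epsilon_\alpha$. Put
$\kappa_\lambda=0$ for the roots $\lambda$ of $K$. Let $\alpha\in\Qp$ and let
$\lambda$ be a simple root such that $\alpha+\lambda$ is a root. Since both
K\"ahler forms are closed,
\[
\kappa_{\alpha+\lambda}=\kappa_\alpha+\kappa_\lambda,\qquad
\epsilon_{\alpha+\lambda}\kappa_{\alpha+\lambda}
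=\epsilon_\alpha\kappa_\alpha+\epsilon_\lambda\kappa_\lambda,
\]
whence $\epsilon_{\alpha+\lambda}=\epsilon_\alpha$. Every positive root is
joined by such steps to the highest root of its simple factor, so the sign is
constant on each simple factor. Conversely, for any invariant metric, $G/K$ is
the Riemannian product of the flag manifolds of the simple factors. The
$\sigma_\epsilon$ are therefore the structures described in (3), and
Theorem~\ref{thm:gap} gives the first assertion.

Now let $g_{\kappa'}$ be an invariant metric close to $g_\kappa$. For this
metric the $\sigma_\epsilon$ are critical, by (1). They have equal energies, by
\eqref{homenergy} and the product decomposition. Identify the two Euclidean
structures on $TM$ by the map which fixes $\xi$ and multiplies $\fm_\alpha$ by
$\sqrt{\kappa_\alpha/\kappa'_\alpha}$; it fixes each $\sigma_\epsilon$. The
volume forms differ by a constant factor, which we discard. By
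\eqref{quadratic}, the energy is then the restriction of a quadratic form
$E_{\kappa'}(\zeta)=(L_{\kappa'}\zeta,\zeta)$ on the sections of the fixed
bundle $\cE$. This form is of first order, with coefficients depending smoothly
on $\kappa'$.

Given $\sigma'$, choose $\epsilon$ realising the minimum in
Theorem~\ref{thm:gap} and put $\zeta=\sigma'-\sigma_\epsilon$. Let
$\zeta^\perp$ be the component of $\zeta$ normal to the twistor fibre at
$\sigma_\epsilon$. That fibre is a compact submanifold, so
$|\zeta^\perp|\lesssim|\zeta|^2$ pointwise. Criticality means that
$L_{\kappa'}\sigma_\epsilon$ is normal to the fibre. Hence
\[
E_{\kappa'}(\sigma')-E_{\kappa'}(\sigma_\epsilon)
=E_{\kappa'}(\zeta)+2(L_{\kappa'}\sigma_\epsilon,\zeta^\perp).
\]
For $\kappa'=\kappa$ the right-hand side is at least $c\|\zeta\|_{H^1}^2$. As
$\kappa'$ varies, it changes by at most
$c'|\kappa'-\kappa|\,\|\zeta\|_{H^1}^2$, with $c'$ independent of $\sigma'$. It
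is therefore positive when $c'|\kappa'-\kappa|<c$ and $\zeta\ne0$. This proves
(3).

(4) An element of $\g$ induces a holomorphic vector field on $G/K$. Its
horizontal lift $V$ has frequency $0$ and $D''V=0$. By
Proposition~\ref{prop:hess}, \eqref{Theta} and Lemma~\ref{lem:int},
\[
\cH(V,0)=\bigl((2\Ric^N+2\beta^2-P)V,V\bigr).
\]
Sum over a $B$-orthonormal basis of $\g$. The integrand becomes invariant and
can be computed at the origin, so the sum is
$2\vol(M)\sum_{\alpha\in\Qp}\kappa_\alpha(2r_\alpha+2b_\alpha^2-P)$. This gives
(4).

Finally, replace $g_\kappa$ by $sg_\kappa$. For large $s$, use
Corollary~\ref{cor:fano}. The sum in (4) becomes
$2\sum\kappa_\alpha r_\alpha-s^{-1}\sum\kappa_\alpha(P-2b_\alpha^2)$, and
$P-2b_\alpha^2=2\sum_{\lambda\ne\alpha}b_\lambda^2$. Since $G$ is semisimple,
some $b_\lambda$ is non-zero. So for $n\ge2$ the sum is negative when $s$ is
small.
\end{proof}

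\section{Sasaki--Einstein manifolds and Aloff--Wallach spaces}\label{sec6}

A closed regular Sasaki--Einstein manifold is, up to the sign convention for
$\theta$, a bundle as in Section~\ref{sec3} with $\phi=J$ and $\Ric^N=2n+2$;
its Ricci tensor is $2ng$, see \cite{BG}. Its Euler class is
$\pm\frac q{n+1}c_1(N)$. Since $N$ is simply connected, this gives
\begin{equation}\label{index}
q=\frac{n+1}{I}\,|\pi_1(M)|,
\end{equation}
where $I\le n+1$ is the Fano index of $N$. Thus $q\ge2$ unless $M$ is simply
connected and $I>(n+1)/2$.

\begin{proof}[Proof of Theorem~\ref{thmB}, parts {\rm(1)} and {\rm(2)}]
For $g_\mu$ one has $\beta=\sqrt\mu$, $\tau=2n\sqrt\mu$, $P=2n\mu$ and
$\omega=q/\sqrt\mu$. Condition \eqref{pinch} reads
\begin{equation}\label{pinchSE}
\mu\le1,\qquad(2n-2)\mu+2n+2\le q^2/\mu+(2n-2)q .
\end{equation}
For $q\ge2$ the first inequality implies the second, and (1) follows.

A homogeneous $3$-Sasakian manifold other than a sphere is a principal
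$\SO(3)$-bundle over a Wolf space \cite[Chapter~13]{BG}. Its Reeb orbits have
length $\pi$, so $q=2$ and (1) applies. Let $V$ be a second Reeb field,
orthogonal to $\xi$. For the metric $g$, the fields
$\xi_s=\cos s\,\xi+\sin s\,V$ define Sasakian structures $(\nabla\xi_s,\xi_s)$.
Let $V\wedge\xi+\psi$ be the velocity of this curve at $s=0$. We differentiate
the identities $\bar\nabla\bar J=0$ (using \eqref{firstorder}),
$\nabla_{\xi_s}\xi_s=0$ and $\theta_s=\nabla\xi_s$ along it. This gives, for
horizontal $X$,
\[
D_X\psi=-(V\wedge JX)^-,\qquad D_\xi\psi=-[J,\psi],\qquad
D_\xi V=-2JV,\qquad D^hV=[\psi,J].
\]
In particular $D'V=0$, and Lemma~\ref{lem:int}(c) gives
$\|[J,\psi]\|^2=\|D^hV\|^2=(2n-2)\|V\|^2$.

Now pass to $g_\mu$, which has the same connection $D$, and take the variation
$(V,\psi/\sqrt\mu)$. The one-form $\bar\nabla(\psi/\sqrt\mu)+\Theta_V$ has the
value $\frac{\mu-1}{\sqrt\mu}(V\wedge JX)^-$ on a horizontal $X$, and the value
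$\frac{\mu-1}\mu[J,\psi]$ on $\xi/\sqrt\mu$. Its squared $L^2$ norm is
$(2n-2)(\mu-1)(1-\mu^{-2})\|V\|^2$. By \eqref{Qnu} with $\nu=-2/\sqrt\mu$, we
have $\cQ(V)=-(\mu-1)(2n-2+4/\mu)\|V\|^2$. Hence
\[
\cH(V,\psi/\sqrt\mu)=-(\mu-1)\bigl((2n-2)(1+\mu^{-2})+8/\mu\bigr)\|V\|^2,
\]
which is negative for $\mu>1$.
\end{proof}

\begin{rem}
On the Berger spheres $q=1$. By \eqref{pinchSE}, the Hopf field has least total
bending, and $\sigma_\mu$ is a minimiser, as soon as
$(2n-2)\mu^2+4\mu\le1$. For $n\ge2$ the Hopf field is an unstable critical
point of the total bending when $(2n-2)\mu^2>1$ \cite{GH}. The ratio of these
two thresholds tends to $1$ as $n\to\infty$.
\end{rem}

In the next proposition $\mu=1$. On spheres, the test fields used for
instability are those of \cite{GH,Hur2}.

\begin{prop}\label{prop:SE}
Set $F(q)=q^2+(2n+2)q-3n-1$. If $F(q)\ge0$, then $\sigma_1$ is stable. The
converse holds when $N$ is a generalised flag manifold.
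\end{prop}

\begin{proof}
Let $x$ be a real function. Two applications of \eqref{ricciid}, with $\phi=J$,
give
\[
\Delta^h\nh x=\nh\Delta^hx-\Ric^N\nh x+4J\nh(\xi x).
\]
By \eqref{Qnu}, $\cQ(V)=(\mathcal LV,V)$ on horizontal fields, where
$\mathcal L=\Delta^h+(\nu+1)^2+1-2n$ in frequency $\nu$. Hence, for $u$ of
frequency $\nu$,
\begin{equation}\label{commute}
\mathcal L\nh u=\nh(\Delta^h+\nu^2-2\nu-4n)u .
\end{equation}

To prove stability we may assume, by density, that $V$ has a finite Fourier
series. Functions of frequency $\nu$ are sections of a line bundle over $N$, on
which $(\nh)^*\nh=\Delta^h-2n\nu$ is elliptic. So $V=V_1+V_2$, where
$V_1=\nh u$ and $V_2$ is orthogonal to the image of $\nh$. By \eqref{commute},
$\cQ(V)=\cQ(V_1)+\cQ(V_2)$. Since $\dv V_2=0$ and $\Ric=Pg$, Yano's integral
formula gives $\cQ(V_2)=\frac12\|L_{V_2}g\|^2\ge0$, where $L$ is the Lie
derivative.

By \eqref{Theta}, $V\mapsto\Theta_V$ multiplies scalar products by $2n-2$, so
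$(\Theta_{V_1},\Theta_{V_2})=0$. Integrating by parts,
\[
(\bar\nabla\psi,\Theta_{V_1})
=-\Bigl(\psi,\,J\sum_i(D_{e_i}V_1\wedge e_i)^-\Bigr).
\]
For real $x$, the sum $\sum_iD_{e_i}\nh x\wedge e_i$ only involves the
skew-symmetric part of $D^2x$. By \eqref{ricciid} it is a multiple of $J$, so
its anticommuting part is zero. By complex linearity,
$(\bar\nabla\psi,\Theta_{V_1})=0$. Therefore
\[
\cH(V,\psi)\ge\|\Theta_{V_1}\|^2+2\cQ(V_1)
=2\bigl((\mathcal L+n-1)V_1,V_1\bigr).
\]
In frequency $\nu\ge0$, Lemma~\ref{lem:int}(c) gives $\Delta^h\ge2n+2$ on
horizontal fields, so $\mathcal L>0$. In frequency $-\nu\le-q$, the eigenvalues
of $\Delta^h$ on functions are at least $2n\nu$, by Lemma~\ref{lem:int}(d). By
\eqref{commute}, the eigenvalues of $\mathcal L+n-1$ on the image of $\nh$ are
then at least $F(\nu)\ge F(q)$. This proves the first claim.

Suppose that $N$ is a flag manifold. The functions of frequencies $q$ and $-q$
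are sections of two dual holomorphic line bundles, for which $\nh u=0$ is the
Cauchy--Riemann equation. One of the two is ample, and so has a non-zero
holomorphic section $u$, by the Borel--Weil theorem. By Lemma~\ref{lem:int}(d),
$u$ has frequency $+q$, it satisfies $\Delta^hu=2nq\,u$, and $V=\nh\bar u$ is
non-zero. Then \eqref{commute} gives $\cH(V,0)=2F(q)\|V\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}, part {\rm(3)}]
We must decide when $F(q)<0$. The function $F$ is increasing on $\R_+$ and
$F(3/2)>0$. So, by \eqref{index}, $M$ must be simply connected and $3I>2n+2$.
If $n\ge2$ this implies $I>n/2+1$, and a Fano manifold of such index has
$b_2=1$ \cite{Wis}. The indices of the flag manifolds with $b_2=1$ are known,
see \cite{Sno}. Those with $3I>2n+2$ are $\C P^n$, where $I=n+1$; the quadrics
of dimension $n\ge3$, where $I=n$; and four others:
\[
\begin{array}{c|cccc}
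N&\mathrm{Gr}_2(\C^5)&\SO(10)/\mathrm U(5)&F_4/P_4&E_6/P_1\\\hline
(n,I)&(6,5)&(10,8)&(15,11)&(16,12)\\
q&7/5&11/8&16/11&17/12
\end{array}
\]
In these four cases $F(q)>1$. Over $\C P^n$, the manifold $M$ is the sphere and
$F(1)=2-n$. Over the quadric, $M=\SO(n+2)/\SO(n)$ and
$F(1+1/n)=4-n+4/n+1/n^2$, which is negative exactly when $n\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
As $k$ and $\ell$ are coprime, $T_{k,\ell}$ is the kernel of the character
$\diag[z_1,z_2,z_3]\mapsto z_1^\ell z_2^{-k}$. Evaluating its differential on
$X_0$ gives $\omega=2\Gamma/\sqrt6$. For the three roots of $\Qp$, in the given
order, one finds $r_\alpha=2$ and
\[
(b_\alpha)=\frac{\sqrt6}{4\Gamma}\Bigl(\ell,\,k,\,\frac{k+\ell}2\Bigr),\qquad
(2\omega b_\alpha)=\Bigl(\ell,\,k,\,\frac{k+\ell}2\Bigr),\qquad
\omega\tau=\frac32(k+\ell).
\]
Since $k,\ell\ge1$, we have $\omega^2\ge2$, $\omega(\tau-2b_\alpha)\ge2$,
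$2b_\alpha^2<3/4$, and
\[
P=\frac{3(5k^2+2k\ell+5\ell^2)}{16\,\Gamma^2}<1 .
\]
Therefore
\[
P<1<r_\alpha-2b_\alpha^2<3<\omega(\omega+\tau-2b_\alpha)-P ,
\]
and Theorem~\ref{thmA}(3) applies to the simple group $\SU(3)$.
\end{proof}

\end{document}
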